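# Spectrum of the Maxwell Equations for a Flat Interface: A Short Proof via the Surface Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Dohnal, Plum and Wood classified the spectrum of the Maxwell pencil for two homogeneous dispersive media separated by a plane, in one and two space dimensions. We give a short, self-contained proof of all four of their main theorems, including the exceptional frequencies and the five types of essential spectrum. The Maxwell system is rewritten as a scalar Schrödinger equation for each field component, with the charge on the interface as the only additional unknown. For a fixed wavenumber the inverse of the pencil is then the scalar inverse plus a term of rank one.

## 1 Introduction to the problem

We consider the time-harmonic Maxwell system
$$\nabla\times\nabla\times E-\omega^2\epsilon(x_1,\omega)E=0,\qquad \nabla\cdot(\epsilon E)=0$$
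for two media which meet at $x_1=0$. Thus $\epsilon(x_1,\omega)=\epsilon_\pm(\omega)$ for $\pm x_1>0$, where $\epsilon_\pm$ are arbitrary complex functions on a set $D(\epsilon)\subset\mathbb C$. In general the problem is nonlinear in the frequency $\omega$ and not self-adjoint. Its one-dimensional reduction concerns fields $e^{\mathrm ikx_2}u(x_1)$ with fixed $k\in\mathbb R$. Its two-dimensional reduction concerns fields $E(x_1,x_2)$.

The spectra of both reductions were determined in [3]. The proof there solves for the field components by variation of parameters, matches five interface conditions and estimates each component. Separate computations treat the frequencies where $\omega^2\epsilon_\pm$ vanishes. In two dimensions it also uses trace theory and a Weyl sequence along the interface, which needs two corrections to lie in the operator domain.

The sequel [7] allows $x_1$-dependent media in two and three dimensions, again using fundamental solutions and explicit Weyl sequences. For homogeneous media it obtains the spectrum away from the exceptional frequencies. A self-adjoint Drude interface is analysed through scalar Sturm–Liouville problems in [4, 5]. Essential spectra of dissipative Maxwell systems in other geometries are studied in [2, 9].

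Our proof starts from $\nabla\times\nabla\times=-\Delta+\nabla\nabla\cdot$. If $\epsilon_\pm\neq0$, then $\nabla\cdot E$ is supported on the interface. For fixed $k$ it therefore equals $q\delta$ for a single number $q$, the surface charge. The field is found by inverting the scalar operator $-\Delta-\omega^2\epsilon$, and all that remains of the interface conditions is one linear equation for $q$, equation (4.6). This equation gives the resolvent, the plasmon eigenvalues and their simplicity, and the Fredholm properties at the exceptional frequencies. It also gives a resolvent bound that is explicit in $k$, which settles the two-dimensional problem without trace spaces or corrected Weyl sequences.

The theorems and the functional analytic setting are those of [3], but no result of that paper is assumed. We keep several of its devices: the Fourier transform in $x_2$, wave packets in the third component, gradients as eigenfunctions, and the rescaling of $\epsilon$ to show that eigenvalues are isolated. Passing to an unknown on the interface is classical in integral equation methods; see [6] for a spectral application. Formula (4.8) has the form of Krein's formula for point interactions [1]. Identity (4.7) is a quantitative form of the familiar equivalence between two versions of the plasmon dispersion relation [3, 10].

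Section 2 fixes the spectral terminology and Section 3 states the theorems. Sections 4 and 5 contain the proofs in one and two dimensions. Square roots have argument in $(-\pi/2,\pi/2]$, and unlabelled norms of functions are $L^2$-norms.

## 2 Spectrum of Operator Pencils

Let $H,\mathcal R$ be Hilbert spaces, and let the pencil $\mathcal P$ consist of closed operators
$$P(\omega;\lambda)=A(\omega)-\lambda B(\omega):H\supset\mathcal D_\omega\to\mathcal R,\qquad\lambda\in\mathbb C .$$
Fix $\omega$ and write $T=P(\omega;1)$. We use the definitions of [3], which adapt those of [8].

- The point $\omega$ lies in the **spectrum** $\sigma$ if $T$ is not bijective. (A bijective $T$ has a bounded inverse, since it is closed.) It lies in the **point spectrum** $\sigma_p$ if $\ker T\ne\{0\}$.
- An eigenvalue lies in $\sigma_p^{(\infty)}$ if $\dim\ker T=\infty$, or if there is a linearly independent sequence $(u_j)_{j\ge0}$ with $Tu_0=0$ and $Tu_{j+1}=B(\omega)u_j$. Otherwise it lies in $\sigma_p^{(<\infty)}$.
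- An eigenvalue is **algebraically simple** if $\ker T=\operatorname{span}\{v\}$ and $Tu=B(\omega)v$ has no solution linearly independent of $v$. It then lies in $\sigma_p^{(<\infty)}$.
- The **discrete spectrum** $\sigma_d$ consists of those $\omega\in\sigma_p^{(<\infty)}$ for which $P(\omega;\lambda)$ is bijective for all $\lambda\neq1$ near $1$.
- The point $\omega$ lies in the **Weyl spectrum** $\sigma_{\rm Weyl}$ if there are unit vectors $u_n\in\mathcal D_\omega$ with $u_n\rightharpoonup0$ and $Tu_n\to0$.

An operator is semi-Fredholm if its range is closed and its kernel or cokernel has finite dimension. For $j=1,\dots,5$, the point $\omega$ lies *outside* the **essential spectrum** $\sigma_{e,j}$ if, respectively,

1. $T$ is semi-Fredholm;
2. $T$ has closed range and finite-dimensional kernel;
3. $T$ is Fredholm;
4. $T$ is Fredholm of index zero;
5. $1$ lies in a connected component of $\{\lambda:P(\omega;\lambda)\text{ is semi-Fredholm}\}$ containing some $\lambda$ for which $P(\omega;\lambda)$ is bijective.

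The following facts are standard.

**Lemma 2.1.** *(a) The range of $T$ is closed if and only if, for some $c$, we have $\|u\|\le c\|Tu\|$ on $V:=\mathcal D_\omega\cap(\ker T)^\perp$.*

*(b) $\sigma_{\rm Weyl}=\sigma_{e,2}$.*

*Proof.* (a) The inverse of $T|_V$ is a closed operator with domain $\operatorname{Ran}T$. By the closed graph theorem it is bounded exactly when this domain is closed.

(b) If $\dim\ker T=\infty$, take an orthonormal sequence in the kernel. If the range is not closed, (a) gives unit vectors $u_n\in V$ with $Tu_n\to0$. The graph of $T$ is weakly closed, so every weak limit point lies in $\ker T\cap(\ker T)^\perp$. Hence $u_n\rightharpoonup0$.

Conversely, let $\omega\notin\sigma_{e,2}$, $u_n\rightharpoonup0$ and $Tu_n\to0$. The component of $u_n$ in the finite-dimensional kernel tends to zero in norm. By (a), so does the component in $V$. Thus $\|u_n\|\to0$. ∎

The lemma and the definitions give the following table. A dash means that the answer depends on other values of $\lambda$.

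| Property of $T$ | $\omega\in\sigma_{e,1}$ | $\omega\in\sigma_{e,2},\sigma_{e,3},\sigma_{e,4},\sigma_{\rm Weyl}$ | $\omega\in\sigma_{e,5}$ |
|---|---|---|---|
| bijective | no | no | no |
| Fredholm of index zero | no | no | – |
| surjective, $\dim\ker T=\infty$ | no | yes | – |
| range not closed | yes | yes | yes |

*Table 1.*

## 3 Main Results

In dimension $n=1,2$ let $H=L^2(\mathbb R^n,\mathbb C^3)$. The gradient is $\nabla=\nabla_k:=(\partial_{x_1},\mathrm ik,0)^T$ for $n=1$, and $\nabla=(\partial_{x_1},\partial_{x_2},0)^T$ for $n=2$. With derivatives taken in the sense of distributions, set
$$\mathcal D_\omega=\{u\in H:\ \nabla\times u,\ \nabla\times\nabla\times u\in H,\ \nabla\cdot(\epsilon u)=0\},\qquad\mathcal R=\{r\in H:\nabla\cdot r=0\},$$
$$A(\omega)u=\nabla\times\nabla\times u,\qquad B(\omega)u=\omega^2\epsilon u .$$
For $n=1$ the pencil is denoted by $\mathcal L_k=(L_k(\omega;\lambda))$ and the spaces by $\mathcal D_{k,\omega}$ and $\mathcal R_k$. For $n=2$ the pencil is $\mathcal L=(L(\omega;\lambda))$.

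The condition $\nabla\times u\in H$ is redundant, by Plancherel's theorem and the inequality $|\xi\times a|^2\le|a|\,|\xi\times(\xi\times a)|$ for $\xi\in\mathbb R^3$, $a\in\mathbb C^3$. So the graph of $A(\omega)-\lambda B(\omega)$ consists of all $(u,r)\in H\times H$ with
$$\nabla\times\nabla\times u-\lambda\omega^2\epsilon u=r,\qquad\nabla\cdot(\epsilon u)=0. \tag{3.1}$$
These equations imply $r\in\mathcal R$ and are preserved under $L^2$-limits. The operators are therefore closed, and Section 2 applies.

The exceptional set and its two relevant subsets are
$$\Omega_0=\{\omega\in D(\epsilon):\omega^2\epsilon_+(\omega)\epsilon_-(\omega)=0\},$$
$$Z=\{\omega\in D(\epsilon):\epsilon_+(\omega)\epsilon_-(\omega)=0\},\qquad Z_c=\{\omega\in\Omega_0\setminus Z:\epsilon_+(\omega)+\epsilon_-(\omega)=0\}.$$
Note that $Z_c\subset\Omega_0\setminus Z\subset\{0\}$. A superscript "red" on a spectral set means that $\Omega_0$ has been removed.

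### 3.1 Main Results in One Dimension

For $k\in\mathbb R$ define
$$M^{(k)}_\pm=\{\omega\in D(\epsilon)\setminus\Omega_0:\ \omega^2\epsilon_\pm(\omega)\in[k^2,\infty)\},$$
$$N^{(k)}=\{\omega\in D(\epsilon)\setminus(\Omega_0\cup M_+^{(k)}\cup M_-^{(k)}):\ k^2(\epsilon_+(\omega)+\epsilon_-(\omega))=\omega^2\epsilon_+(\omega)\epsilon_-(\omega)\}.$$

**Theorem 1** (One dimension; reduced spectrum [3]). *For every $k\in\mathbb R$ the pencil $\mathcal L_k$ satisfies*
$$\sigma^{\rm red}=(M^{(k)}_+\cup M^{(k)}_-)\,\dot\cup\,N^{(k)},\qquad\sigma_p^{\rm red}=\sigma_p^{(<\infty)\,\rm red}=\sigma_d^{\rm red}=N^{(k)},$$
$$\sigma_{e,j}^{\rm red}=\sigma^{\rm red}_{\rm Weyl}=M^{(k)}_+\cup M^{(k)}_-\qquad(j=1,\dots,5).$$
*The eigenvalues in $N^{(k)}$ are geometrically and algebraically simple, and $N^{(0)}=\emptyset$.*

**Theorem 2** (One dimension; exceptional set [3]). *For every $k\in\mathbb R$ the pencil $\mathcal L_k$ satisfies $\sigma_p^{(\infty)}\cap\Omega_0=Z$ and $\sigma_d\cap\Omega_0=\emptyset$.*

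*a) If $k\neq0$, then*
$$\sigma\cap\Omega_0=\sigma_p\cap\Omega_0=\sigma_{e,5}\cap\Omega_0=Z\cup Z_c,\qquad\sigma_p^{(<\infty)}\cap\Omega_0=Z_c,$$
$$\sigma_{e,j}\cap\Omega_0=\sigma_{\rm Weyl}\cap\Omega_0=Z\qquad(j=2,3,4),$$
$$\sigma_{e,1}\cap\Omega_0=\{\omega\in Z:\ \omega^2\epsilon_+(\omega)\in[k^2,\infty)\text{ or }\omega^2\epsilon_-(\omega)\in[k^2,\infty)\}.$$
*If $Z_c=\{0\}$, then the eigenvalue $0$ is algebraically simple and $L_k(0;1)$ has closed range of codimension one, so it is Fredholm of index zero.*

*b) If $k=0$, then $\sigma_p^{(<\infty)}\cap\Omega_0=\emptyset$, and each of $\sigma,\sigma_{\rm Weyl},\sigma_{e,1},\dots,\sigma_{e,5}$ contains $\Omega_0$.*

### 3.2 Main Results in Two Dimensions

Put $M_\pm=M^{(0)}_\pm$ and $N=\bigcup_{k\ge0}N^{(k)}$.

**Theorem 3** (Two dimensions; reduced spectrum [3]). *The pencil $\mathcal L$ satisfies $\sigma_p^{\rm red}=\emptyset$ and*
$$\sigma^{\rm red}=\sigma^{\rm red}_{\rm Weyl}=\sigma^{\rm red}_{e,j}=M_+\cup M_-\cup N\qquad(j=1,\dots,5).$$

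**Theorem 4** (Two dimensions; exceptional set [3]). *For the pencil $\mathcal L$, each of $\sigma,\sigma_{\rm Weyl},\sigma_{e,1},\dots,\sigma_{e,5}$ contains $\Omega_0$. Moreover,*
$$\sigma_p^{(\infty)}\cap\Omega_0=Z\cup Z_c,\qquad\sigma_p^{(<\infty)}\cap\Omega_0=\emptyset .$$

## 4 One-Dimensional Reduction

Fix $\omega$, $\lambda$ and $k$. Write $x=x_1$, $z=\lambda\omega^2$ and $L_k=L_k(\omega;\lambda)$, and put
$$\mu_\pm=\sqrt{k^2-z\epsilon_\pm},\qquad m=\min_\pm\operatorname{Re}\mu_\pm,\qquad p(k)=k^2(\epsilon_++\epsilon_-)-z\epsilon_+\epsilon_- .$$
We have $m\ge0$, with equality exactly when $z\epsilon_+$ or $z\epsilon_-$ lies in $[k^2,\infty)$.

### 4.1 Reduction to a Scalar Operator

Let $S_k=-\partial_x^2+k^2-z\epsilon$. It acts on $L^2(\mathbb R)$ in the sense of distributions, and on vector fields componentwise. Then
$$\nabla_k\times\nabla_k\times u-z\epsilon u=S_ku+\nabla_k(\nabla_k\cdot u). \tag{4.1}$$
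Write $[\![f]\!]=f(0+)-f(0-)$, and let $\delta$ be the Dirac mass at $0$. If $f$ is $H^2$ on both half-lines $\mathbb R_\pm$, then
$$S_kf=(S_kf\text{ computed on each half-line})-[\![f']\!]\delta-[\![f]\!]\delta'. \tag{4.2}$$
When $m>0$ we define, for $\pm x\geq0$,
$$g_k(x)=\frac{e^{-\mu_\pm|x|}}{\mu_++\mu_-},$$
and, on $\mathbb R_\pm$,
$$\psi_k=(\pm\mu_\mp,\,-\mathrm ik,\,0)^Tg_k .$$
Here $[\![g_k]\!]=0$ and $[\![g_k']\!]=-1$, while $[\![\psi_{k,1}]\!]=1$ and $[\![\psi_{k,1}']\!]=0$. Hence
$$S_kg_k=\delta,\qquad S_k\psi_k=-\nabla_k\delta. \tag{4.3}$$

**Lemma 4.1.** *(a) $S_k$ is injective on $L^2(\mathbb R)$.*

*(b) If $m>0$, then $S_k:H^2(\mathbb R)\to L^2(\mathbb R)$ is bijective, and*
$$\|S_k^{-1}f\|\le\frac3{m^2}\|f\|,\qquad(S_k^{-1}f)(0)=\int_{\mathbb R}g_kf\,dx .$$

*Proof.* (a) Let $S_kf=0$. Then $f\in H^2(\mathbb R)\subset C^1(\mathbb R)$, and it suffices to show $f(0)=f'(0)=0$. If $m=0$, the equation has no nonzero $L^2$-solution on one of the half-lines, so $f$ vanishes there. If $m>0$, then $f'(0)=-\mu_+f(0)=\mu_-f(0)$, and $\mu_++\mu_-\neq0$.

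(b) Let $G_0$ be the Dirichlet Green function of the two half-lines:
$$G_0(x,y)=\frac{e^{-\mu_\pm|x-y|}-e^{-\mu_\pm|x+y|}}{2\mu_\pm}\quad\text{for }x,y\in\mathbb R_\pm,\qquad G_0(x,y)=0\quad\text{for }xy\le0 .$$
For $y\ne0$ the function $G_0(\cdot,y)$ is continuous. Its derivative jumps by $-1$ at $y$ and by $(\mu_++\mu_-)g_k(y)$ at $0$. Therefore
$$G(x,y):=G_0(x,y)+(\mu_++\mu_-)g_k(x)g_k(y)$$
satisfies $S_kG(\cdot,y)=\delta(\cdot-y)$ and $G(0,y)=g_k(y)$. Also $|G(x,y)|\le\frac3{2m}e^{-m|x-y|}$. By Young's inequality, $v=\int G(\cdot,y)f(y)\,dy$ satisfies $\|v\|\le3m^{-2}\|f\|$. It solves $S_kv=f$, and so lies in $H^2(\mathbb R)$. ∎

For $r\in\mathcal R_k$ we now look for $u\in L^2(\mathbb R,\mathbb C^3)$ and $q\in\mathbb C$ with
$$S_ku=r-q\nabla_k\delta,\qquad[\![\epsilon u_1]\!]=0. \tag{4.4}$$
The first equation makes $u$ an $H^2$-function on both half-lines, so the jump is defined. Comparing the coefficients of $\delta'$ by (4.2) shows that $q=[\![u_1]\!]$.

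**Lemma 4.2.** *If $(u,q)$ solves (4.4), then $u\in\mathcal D_{k,\omega}$ and $L_ku=r$. If $\epsilon_+\epsilon_-\ne0$, every solution of $L_ku=r$ arises in this way.*

*Proof.* In both directions $u_1$ is $H^1$ on the half-lines. For the second statement this follows from $\epsilon_\pm(u_1'+\mathrm iku_2)=0$ on $\mathbb R_\pm$. Let $h\in L^2(\mathbb R)$ equal $u_1'+\mathrm iku_2$ on each half-line, and let $q=[\![u_1]\!]$. Then
$$\nabla_k\cdot u=h+q\delta,\qquad\nabla_k\cdot(\epsilon u)=\epsilon h+[\![\epsilon u_1]\!]\delta. \tag{4.5}$$

Assume (4.4) and take the divergence of its first equation. By (4.5) and $\nabla_k\cdot r=0$ we obtain
$$(k^2-\partial_x^2)(h+q\delta)-z\epsilon h=q(k^2-\partial_x^2)\delta .$$
This says $S_kh=0$, so $h=0$ by Lemma 4.1(a). Now (4.1) and (4.5) give (3.1).

Conversely, let $L_ku=r$ and $\epsilon_+\epsilon_-\neq0$. Since $\nabla_k\cdot(\epsilon u)=0$, (4.5) gives $h=0$ and $[\![\epsilon u_1]\!]=0$. Then (4.1) gives (4.4). ∎

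### 4.2 The Resolvent of $\mathcal L_k$

Let $m>0$. By (4.3) and Lemma 4.1, problem (4.4) is equivalent to
$$u=S_k^{-1}r+q\psi_k,\qquad d_k\,q=(\epsilon_--\epsilon_+)\,\ell_k(r), \tag{4.6}$$
where $\ell_k(r):=\int_{\mathbb R}g_kr_1\,dx$ and
$$d_k:=[\![\epsilon\psi_{k,1}]\!]=\frac{\epsilon_+\mu_-+\epsilon_-\mu_+}{\mu_++\mu_-}=\frac{p(k)}{k^2+\mu_+\mu_-}. \tag{4.7}$$
To verify the last equality, cross-multiply and use $\epsilon_\pm k^2+\epsilon_\mp\mu_\pm^2=p(k)$. The last denominator is nonzero because $\operatorname{Re}\mu_\pm>0$ implies $\mu_+\mu_-\notin(-\infty,0]$.

**Proposition 4.3.** *Let $m>0$.*

*(a) If $\epsilon_+\epsilon_-\neq0$ and $p(k)\neq0$, then $L_k$ is bijective and*
$$L_k^{-1}r=S_k^{-1}r+\frac{\epsilon_--\epsilon_+}{d_k}\,\ell_k(r)\,\psi_k. \tag{4.8}$$
*With $\kappa=\max\{|k|,|\mu_+|,|\mu_-|\}$ we have*
$$\|L_k^{-1}r\|\le\left(\frac3{m^2}+\frac{|\epsilon_+-\epsilon_-|}{|p(k)|}\,\frac{\kappa^3}{m^3}\right)\|r\|. \tag{4.9}$$

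*(b) If $\epsilon_+\epsilon_-=0$, then $L_k$ is surjective.*

*Proof.* (a) Here $d_k\ne0$, so Lemma 4.2 and (4.6) give bijectivity and (4.8). The bound follows from Lemma 4.1(b), the Cauchy–Schwarz inequality and
$$\|g_k\|^2\le\frac1{4m^3},\qquad\|\psi_k\|\le2\kappa\|g_k\|,\qquad\frac1{|d_k|}\le\frac{2\kappa^2}{|p(k)|}.$$

(b) If exactly one of $\epsilon_\pm$ vanishes, then $d_k\neq0$. If both vanish, the equation for $q$ reads $0=0$. In either case (4.6) is solvable for every $r$, and Lemma 4.2 applies. ∎

### 4.3 Eigenvalues of $\mathcal L_k$

**Proposition 4.4.** *(a) If $\epsilon_+\epsilon_-=0$, then $\dim\ker L_k=\infty$.*

*(b) If $\epsilon_+\epsilon_-\ne0$ and $m=0$, then $L_k$ is injective.*

*(c) If $\epsilon_+\epsilon_-\neq0$, $m>0$ and $p(k)=0$, then $\epsilon_+\neq\epsilon_-$ and*
$$\ker L_k=\operatorname{span}\{\psi_k\},\qquad\operatorname{Ran}L_k=\{r\in\mathcal R_k:\ell_k(r)=0\}.$$
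*Moreover, $\epsilon\psi_k\in\mathcal R_k$ and $\ell_k(\epsilon\psi_k)\ne0$. In particular the range is closed and has codimension one.*

*Proof.* (a) The kernel contains $\nabla_k\varphi$ for every test function $\varphi$ supported in an open half-line on which $\epsilon=0$.

(b) Let $L_ku=0$ and, say, $\operatorname{Re}\mu_+=0$. By Lemma 4.2, $u$ solves (4.4) with $r=0$. On $\mathbb R_+$ we thus have $S_ku=0$, which forces $u=0$ there. Then $[\![\epsilon u_1]\!]=0$ gives $u_1(0-)=0$, so $q=0$. Lemma 4.1(a) now gives $u=0$.

(c) By (4.7), $d_k=0$. This excludes $\epsilon_+=\epsilon_-$, which would give $d_k=\epsilon_+$. The kernel and range can now be read off from (4.6). Since $\psi_k\in\mathcal D_{k,\omega}$, we have $\epsilon\psi_k\in\mathcal R_k$. Finally, $d_k=0$ means that $\epsilon\psi_{k,1}=\epsilon_+\mu_-g_k$ on both half-lines. Hence
$$\ell_k(\epsilon\psi_k)=\epsilon_+\mu_-\int_{\mathbb R}g_k^2\,dx=\frac{\epsilon_+}{2\mu_+(\mu_++\mu_-)}\neq0.\qquad∎$$

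### 4.4 Weyl Spectrum of $\mathcal L_k$

**Proposition 4.5.** *If $m=0$, then the range of $L_k$ is not closed.*

*Proof.* Say $z\epsilon_+=k^2+\xi^2$ with $\xi\in\mathbb R$; the other side is symmetric. Choose $0\ne\varphi\in C_c^\infty(\mathbb R_+)$ and set
$$u_n(x)=\big(0,0,e^{\mathrm i\xi x}\varphi(x/n)\big)^T\in\mathcal D_{k,\omega}.$$
The third component of $L_ku$ is $S_ku_3$. By Lemma 4.1(a), every $u\in\ker L_k$ therefore has $u_3=0$, and so $u_n\perp\ker L_k$. The only nonzero component of $L_ku_n$ is
$$-e^{\mathrm i\xi x}\big(2\mathrm i\xi n^{-1}\varphi'+n^{-2}\varphi''\big)(x/n).$$
Thus $\|L_ku_n\|/\|u_n\|\to0$, and Lemma 2.1(a) applies. ∎

### 4.5 Proof of Theorem 1

Let $\omega\notin\Omega_0$ and $\lambda=1$. Then $p(0)\ne0$, which shows $N^{(0)}=\emptyset$. There are three mutually exclusive cases.

- If $\omega\in M^{(k)}_+\cup M^{(k)}_-$, then $m=0$. By Propositions 4.4(b) and 4.5, $L_k$ is injective and its range is not closed.
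- If $\omega\in N^{(k)}$, then $m>0$ and $p(k)=0$. By Proposition 4.4(c), $L_k$ is Fredholm of index zero with kernel spanned by $\psi_k$. Since $B(\omega)\psi_k=\omega^2\epsilon\psi_k$ is not in the range, the eigenvalue is algebraically simple.
- Otherwise $m>0$ and $p(k)\neq0$, so $L_k$ is bijective by Proposition 4.3(a).

In the second case, move $\lambda$ slightly away from $1$. Then $m$ stays positive and $p(k)=(1-\lambda)\omega^2\epsilon_+\epsilon_-\ne0$, so $L_k(\omega;\lambda)$ is bijective. Hence $\omega\in\sigma_d$ and $\omega\notin\sigma_{e,5}$. Table 1 gives the remaining assertions. ∎

### 4.6 Proof of Theorem 2

Let $\omega\in\Omega_0$, and take $\lambda=1$ unless stated otherwise.

a) Let $k\ne0$ and $\omega\in Z$. By Proposition 4.4(a) the kernel of $L_k(\omega;\lambda)$ is infinite-dimensional for every $\lambda$. So $\omega$ lies in $\sigma_p^{(\infty)}$ and $\sigma_{e,5}$, but not in $\sigma_d$. If $m>0$, then $L_k$ is surjective by Proposition 4.3(b). If $m=0$, its range is not closed by Proposition 4.5. By Table 1, $\omega$ lies in $\sigma_{e,2},\sigma_{e,3},\sigma_{e,4}$ and $\sigma_{\rm Weyl}$, and it lies in $\sigma_{e,1}$ exactly when $m=0$.

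Now let $k\neq0$ and $\omega\notin Z$. Then $\omega=0$, $B(\omega)=0$, $m=|k|>0$ and $p(k)=k^2(\epsilon_++\epsilon_-)$. If $\omega\notin Z_c$, then $L_k$ is bijective by Proposition 4.3(a).

If $\omega\in Z_c$, Proposition 4.4(c) shows that $L_k$ is Fredholm with one-dimensional kernel and cokernel. Thus $\omega$ lies in none of $\sigma_{e,1},\dots,\sigma_{e,4},\sigma_{\rm Weyl}$. Every solution of $L_ku=B(\omega)\psi_k=0$ is a multiple of $\psi_k$, so the eigenvalue is algebraically simple. As $L_k(0;\lambda)$ does not depend on $\lambda$, it is never bijective. Hence $\omega\in\sigma_{e,5}$ and $\omega\notin\sigma_d$.

b) For $k=0$ we have $m=0$, so the range of $L_k$ is not closed. By Proposition 4.4(a) and (b), the kernel is infinite-dimensional for $\omega\in Z$ and trivial otherwise. Table 1 completes the proof. ∎

## 5 Two-Dimensional Reduction

From now on $\lambda=1$ and $L=L(\omega;1)$. The quantities of Section 4 are regarded as functions of $k$. The set where $m>0$ is open. On it $m$, $\kappa$ and $d_k$ are continuous, and so are $g_k$ and $\psi_k$ as elements of $L^2$.

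### 5.1 Fourier Transform along the Interface

Let $\hat E(x_1,k)$ be the unitary Fourier transform of $E$ in $x_2$.

**Lemma 5.1.** *Let $E,r\in L^2(\mathbb R^2,\mathbb C^3)$. Then $r\in\mathcal R$ if and only if $\hat r(\cdot,k)\in\mathcal R_k$ for almost every $k$. Likewise, $E\in\mathcal D_\omega$ and $LE=r$ if and only if $\hat E(\cdot,k)\in\mathcal D_{k,\omega}$ and $L_k\hat E(\cdot,k)=\hat r(\cdot,k)$ for almost every $k$.*

*Proof.* The equations $\nabla\cdot r=0$ and (3.1) are identities in $H^{-2}(\mathbb R^2)$ with coefficients independent of $x_2$. It suffices to test them with products $\varphi(x_1)\chi(x_2)$, where $\hat\chi\in C_c^\infty(\mathbb R)$ and $\varphi$ runs through a countable dense subset of $H^2(\mathbb R)$. For fixed $\varphi$, Plancherel's theorem shows that these tests hold for all $\chi$ exactly when the transformed equation, tested with $\varphi$, holds for almost every $k$. By countability, the null set can be chosen independently of $\varphi$. ∎

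### 5.2 The Resolvent Set of $\mathcal L$

**Proposition 5.2.** *If $\omega\notin\Omega_0\cup M_+\cup M_-\cup N$, then $L$ is bijective.*

*Proof.* We have $m>0$ and $p(k)\ne0$ for all real $k$. So every $L_k$ is bijective, and $L$ is injective by Lemma 5.1.

Since $p$ is a polynomial without real zeros, $1/|p|$ is bounded on $\mathbb R$. Also $m/|k|\to1$ and $\kappa/|k|\to1$ as $|k|\to\infty$. The factor in (4.9), being continuous, is therefore bounded on $\mathbb R$.

Given $r\in\mathcal R$, put $\hat E(\cdot,k)=L_k^{-1}\hat r(\cdot,k)$. This function is measurable because the integral kernels in (4.8) are measurable in $(x,y,k)$, and it is square integrable by (4.9). Lemma 5.1 gives $E\in\mathcal D_\omega$ and $LE=r$. ∎

### 5.3 Eigenvalues of $\mathcal L$

**Proposition 5.3.** *The kernel of $L$ is infinite-dimensional if $\omega\in Z\cup Z_c$, and trivial otherwise.*

*Proof.* If $\omega\in Z$, the kernel contains $\nabla\varphi$ for every test function $\varphi$ supported in an open half-plane on which $\epsilon=0$.

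If $\omega\in Z_c$, then $p\equiv0$ and $m=|k|$. By Proposition 4.4(c) and Lemma 5.1, the kernel contains every $E$ with $\hat E(\cdot,k)=\chi(k)\psi_k$ and $\chi\in C_c^\infty(1,2)$.

In all other cases $\epsilon_+\epsilon_-\ne0$ and $p\not\equiv0$. By Propositions 4.3(a) and 4.4(b), $L_k$ is injective except possibly at the zeros of $p$, of which there are at most two. So $L$ is injective by Lemma 5.1. ∎

### 5.4 The Weyl Spectrum of $\mathcal L$

**Proposition 5.4.** *If $\omega\in\Omega_0\cup M_+\cup M_-\cup N$, then the range of $L$ is not closed.*

*Proof.* By Lemma 2.1(a) it suffices to find nonzero $E_n\in\mathcal D_\omega\cap(\ker L)^\perp$ with $\|LE_n\|/\|E_n\|\to0$.

Let $\omega\in\Omega_0\cup M_+\cup M_-$, say $\omega^2\epsilon_+=\xi^2$ with $\xi\in\mathbb R$. By Lemmas 5.1 and 4.1(a), every element of $\ker L$ has third component zero. As in Proposition 4.5, take
$$E_n=(0,0,f_n)^T,\qquad f_n(x)=e^{\mathrm i\xi x_1}\varphi(x/n),\qquad0\neq\varphi\in C_c^\infty(\mathbb R_+\times\mathbb R).$$
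Then $\|LE_n\|=\|(\Delta+\xi^2)f_n\|=O(1/n)\,\|E_n\|$.

Now let $\omega\in N$, so that $\omega\in N^{(k_0)}$ for some $k_0>0$. By Proposition 5.3, $L$ is injective. Put $w=\epsilon\psi_{k_0}$, which lies in $\mathcal R_{k_0}$ by Proposition 4.4(c). For $k>0$ we then have
$$r_k:=\big(w_1,\tfrac{k_0}kw_2,0\big)^T\in\mathcal R_k .$$
For $k\neq k_0$ close to $k_0$ we have $m>0$ and $p(k)\ne0$, so (4.8) applies. As $k\to k_0$, the norms of $r_k$ and $S_k^{-1}r_k$ stay bounded, while
$$d_k\to0,\qquad(\epsilon_--\epsilon_+)\ell_k(r_k)\psi_k\to(\epsilon_--\epsilon_+)\ell_{k_0}(w)\psi_{k_0}.$$
The last limit is nonzero by Proposition 4.4(c). Hence $\|L_k^{-1}r_k\|\to\infty$.

For large $n$ let $\hat E_n(\cdot,k)=\sqrt n\,L_k^{-1}r_k$ if $k_0+\frac1n\le k\le k_0+\frac2n$, and $\hat E_n(\cdot,k)=0$ otherwise. By (4.9) and Lemma 5.1, $E_n\in\mathcal D_\omega$. The norms $\|LE_n\|$ are bounded, whereas $\|E_n\|\to\infty$. ∎

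### 5.5 Proof of Theorems 3 and 4

By Propositions 5.2 and 5.4 and Table 1, each of the sets $\sigma,\sigma_{\rm Weyl},\sigma_{e,1},\dots,\sigma_{e,5}$ equals $\Omega_0\cup M_+\cup M_-\cup N$. By Proposition 5.3, $\sigma_p=\sigma_p^{(\infty)}=Z\cup Z_c\subset\Omega_0$. Removing $\Omega_0$ gives Theorem 3, and intersecting with $\Omega_0$ gives Theorem 4. ∎

## 6 Conclusion

The classification of [3] follows from the scalar operator $S_k$ and one linear equation for the surface charge. The scalar operator accounts for radiation into the two media. The zeros of the coefficient $d_k$ account for the plasmons, which are eigenvalues in one dimension and essential spectrum in two. The reduction relies on the homogeneity of the media. For the $x_1$-dependent permittivities of [7], the divergence of $E$ is no longer confined to the interface, and Lemma 4.2 does not apply as it stands.
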